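\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}{\end{genericthm*}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}

\title{HYPERBOLIC DEFORMATIONS OF $2n+2$ HYPERPLANES\\ IN $\mathbb{P}^{n+1}(\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
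\maketitle

\begin{abstract}
Let $X_0\subset\PP^{n+1}(\C)$ be a union of $q\geq\max\{2n+2,24\}$ hyperplanes, or any other hypersurface of degree $q$. We show that in almost every pencil through $X_0$, all members other than $X_0$ are hyperbolic.
\end{abstract}

\section{Introduction and the main result}

Kobayashi's conjecture \cite{Kob70}, with the degree bound proposed by Zaidenberg, predicts that a general hypersurface of degree $q\geq 2n+1$ in $\PP^{n+1}(\C)$, $n\geq2$, is hyperbolic. Hyperbolicity is known for high degrees by the work of Siu \cite{Siu15} and Brotbek \cite{Bro17}, and for degrees of order $n^4$ by that of B\'erczi and Kirwan \cite{BK24}. Guo, Hou and Xie \cite{GHXs} have recently settled the case $n=2$.

Examples in every dimension were found by Masuda and Noguchi \cite{MN96}, and in degree quadratic in $n$ by Siu and Yeung \cite{SY97} and by Shiffman and Zaidenberg \cite{SZ02}. Lower degrees were reached by deforming a union of hyperplanes $H_i=\{h_i=0\}$ in general position inside a pencil
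\[
\Sigma_\epsilon=\big\{\epsilon s+\textstyle\prod_{i=1}^q h_i=0\big\}.
\]
The main theorem of Huynh \cite{Huy16} states that for $q\geq(\frac{n+3}{2})^2$ one can choose $s$ so that $\Sigma_\epsilon$ is hyperbolic for all small $\epsilon\neq0$. For $2\leq n\leq5$ and generic hyperplanes, the value $q=2n+2$ is treated in \cite{Huy15}, following a method of Duval. Zaidenberg \cite{Zai07} asked whether a general $s$ works as soon as $q=2n+1$.

In a different direction, Guo, Hou and Xie \cite{GHX,GHXc} proved that almost every hypersurface of degree $q\geq 2n$ in $\PP^{n+1}(\C)$ is hyperbolic when $n\geq12$. By Fubini's theorem, this gives the hyperbolicity of $\Sigma_\epsilon$ for almost every pair $(s,\epsilon)$. It does not prevent every pencil from having non-hyperbolic members that accumulate at $\epsilon=0$. To rule this out one needs a bound for the Hausdorff dimension of the non-hyperbolic locus. This dimension is computed in \cite{GHX} when $n+1\geq 9\cdot10^{13}$, and for $n\geq 7$ in high degrees. In the first range, the formula of \cite{GHX} implies part (i) below for all $q\geq2n+1$, by Lemma~\ref{lem:pencil}.

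In this note we reach the bound $2n+2$ in every dimension $n\geq11$. ``Almost every'' always refers to Lebesgue measure on the space of forms of degree $q$.

\begin{namedthm*}{Main Theorem}
Let $n\geq1$ and $q\geq\max\{2n+2,24\}$. Let $h$ be any nonzero form of degree $q$ on $\PP^{n+1}(\C)$, for instance a product $\prod_{i=1}^qh_i$ of linear forms. Then almost every form $s$ of degree $q$ has the following properties.
\begin{itemize}
\item[(i)] The hypersurface $\Sigma_\epsilon=\{\epsilon s+h=0\}$ is hyperbolic for \emph{every} complex $\epsilon\neq0$.
\item[(ii)] If moreover $q\geq2n+5$, then for every $\epsilon\neq0$ the complement of $\Sigma_\epsilon$ is complete hyperbolic and hyperbolically embedded in $\PP^{n+1}(\C)$.
\end{itemize}
\end{namedthm*}

Almost every $S=\{s=0\}$ avoids a given finite set. So if the $H_i$ are in general position, $S$ can be taken in general position with respect to them, as required in \cite{Huy16}. Our bound is lower than that of \cite{Huy16} for all $n\geq7$. In addition, the hyperplanes are arbitrary and $\epsilon$ need not be small.

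For arbitrary $h$, part (i) is false when $n\geq 2$ and $q\leq2n$, because of lines (see the end of Section~\ref{sec:proof}). Thus for $n\geq11$ the only degree that we leave undecided is $q=2n+1$, the one in Zaidenberg's question. For $n\leq10$ we do not reach $2n+2$. The constant $24$ comes only from the range of Theorem~\ref{thm:ae}, which is the only deep result on hyperbolicity used in the proof of the Main Theorem. Indeed, for all $n\geq 1$ and $q\geq 2$ we prove the implication
\begin{equation}\label{eq:implication}
\text{almost every hypersurface of degree $q$ in $\PP^{n+2}(\C)$ is hyperbolic}\ \Longrightarrow\ \text{(i) holds in $\PP^{n+1}(\C)$}.
\end{equation}

The main tool is the Transfer Theorem of Section~\ref{sec:proof}. Given a projectively invariant Borel set of smooth hypersurfaces, consider the hypersurfaces of one dimension more that have a hyperplane section in this set. The theorem says that the real Hausdorff codimension drops by at least $4$, or else to $0$. For algebraic families, such comparisons are the subject of the Grassmannian technique of Riedl and Yang \cite{RY}, and the drop by two complex dimensions was studied by Coskun and Riedl \cite{CR22}. The non-hyperbolic locus is not known to be algebraic. We therefore replace dimension counts by an $L^2$ estimate, in the spirit of the projection theorems of Marstrand, Kaufman and Falconer (see \cite{Mat15}) and of Oberlin's work on unions of hyperplanes \cite{Obe06}.

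The Transfer Theorem also determines the size of the non-hyperbolic locus in every dimension, up to an error of at most $4$.

\begin{namedthm*}{Corollary}
Let $N\geq3$ and $q\geq\max\{2N,24\}$. Among the smooth hypersurfaces of degree $q$ in $\PP^N(\C)$, the non-hyperbolic ones form a set whose real Hausdorff codimension $c_{N,q}$ satisfies
\[
4\big(\lfloor q/2\rfloor-N+1\big)\ \leq\ c_{N,q}\ \leq\ 2(q-2N+3).
\]
If moreover $q\geq 18\cdot10^{13}$, the upper bound is an equality.
\end{namedthm*}

The upper bound is the classical count of lines. The last assertion extends to all $N\geq3$ the formula obtained in \cite{GHX} for $N\geq8$ and high degrees.

\section{Preparations}

Fix $q\geq2$. Let $V_N$ be the space of forms of degree $q$ in $x=(x_0,\dots,x_N)$, and let $\cD\subset V_N$ be the discriminant. It is an algebraic hypersurface, and $F\notin\cD$ means that $dF_p\neq0$ for all $p\in\C^{N+1}\setminus\{0\}$. A subset of $V_N$ is called \textsl{invariant} if it is stable under $F\mapsto F\circ g$ for all $g\in\GL_{N+1}(\C)$. All vector spaces carry fixed Hermitian norms and the corresponding Lebesgue measures.

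\subsection{Brody Lemma and the non-hyperbolic locus}

By an \textsl{entire curve} we mean a nonconstant holomorphic map defined on $\C$. We use three classical facts \cite{Bro78,Gre77}; see also \cite[\S3.6]{Kob98}.
\begin{itemize}
\item Every sequence of entire curves in $\PP^N(\C)$ has a subsequence which, after reparametrization, converges locally uniformly to an entire curve.
\item A compact complex space without entire curves is hyperbolic, and conversely.
\item If neither a hypersurface of $\PP^N(\C)$ nor its complement contains an entire curve, then the complement is complete hyperbolic and hyperbolically embedded.
\end{itemize}
Set
\begin{align*}
\cB_N&=\big\{F\in V_N:\ \{F=0\}\subset\PP^N(\C)\text{ contains an entire curve}\big\},\\
\cC_N&=\cB_N\cup\big\{F\in V_N:\ \{F\neq0\}\subset\PP^N(\C)\text{ contains an entire curve}\big\}.
\end{align*}
Both sets are invariant and contain $0$. They are closed, by the first fact and Hurwitz's theorem.

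\subsection{Hausdorff dimension and Fourier transforms}

Let $U$ be a complex vector space of real dimension $D$. We write $\cH^\alpha$ for the $\alpha$-dimensional Hausdorff measure, and $\codim E=D-\dim_{\mathrm H}E$ for $E\subset U$. The Fourier transform of a probability measure $\mu$ on $U$ is
\[
\widehat\mu(\lambda)=\int e^{-\sqrt{-1}\,\re\lambda(u)}\,d\mu(u)\qquad(\lambda\in U^*).
\]
The following statements are Frostman's lemma and standard consequences of the Fourier formula for Riesz energies and of Plancherel's theorem \cite[Chapters~2 and~3]{Mat15}.

\begin{thm}\label{thm:frostman}
\begin{itemize}
\item[(a)] If $E\subset U$ is Borel and $0<\alpha<\dim_{\mathrm H}E$, then some compact subset of $E$ carries a probability measure $\mu$ such that, for a constant $C$ and all balls,
\begin{equation}\label{eq:growth}
\mu\big(B(u,r)\big)\leq Cr^\alpha.
\end{equation}
\item[(b)] If a compactly supported probability measure $\mu$ satisfies \eqref{eq:growth}, then
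\[
\int|\widehat\mu(\lambda)|^2(1+|\lambda|)^{-\gamma}\,d\lambda<\infty\qquad\text{for all }\gamma>D-\alpha.
\]
\item[(c)] Let $\nu$ be a compactly supported probability measure with $\int|\widehat\nu(\lambda)|^2(1+|\lambda|)^{-\beta}d\lambda<\infty$ for some $\beta\geq0$. Then $\codim(\supp\nu)\leq\beta$. If $\beta=0$, then $\supp\nu$ has positive Lebesgue measure.
\end{itemize}
\end{thm}

\subsection{Hyperbolicity of almost every hypersurface}

The next two theorems are due to Guo, Hou and Xie. The first is the result of their companion paper \cite{GHXc}, which we quote as it is stated in \cite[\S1.7]{GHX}.

\begin{thm}\label{thm:ae}
\begin{itemize}
\item[(a)] If $m\geq13$ and $q\geq2m-2$, almost every hypersurface of degree $q$ in $\PP^m(\C)$ is hyperbolic.
\item[(b)] If $m\geq7$ and $q\geq2m+1$, almost every hypersurface of degree $q$ in $\PP^m(\C)$ has hyperbolic complement.
\end{itemize}
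\end{thm}

The second is \cite[Theorem~1.1 and Remark~1.2]{GHX}. We need it only for the last assertion of the Corollary.

\begin{thm}\label{thm:codim}
If $m\geq m_0=9\cdot10^{13}$ and $q\geq2m-2$, then $\codim\cB_m=2(q-2m+3)$.
\end{thm}

\subsection{Hypersurfaces with a prescribed linear section}\label{sec:shadow}

Let $j\geq1$, and write the variables of $V_{N+j}$ as $(x,t)$ with $t=(t_1,\dots,t_j)$. Then
\[
V_{N+j}=V_N\oplus K,
\]
where $K$ consists of the forms vanishing on $\{t=0\}$. Let $L$ be the space of linear forms in $x$. For $a=(a_1,\dots,a_j)\in L^j$, define a linear automorphism $\tau_a$ of $V_{N+j}$ by
\[
(\tau_aG)(x,t)=G\big(x,t-a(x)\big).
\]
We have $\tau_a\tau_b=\tau_{a+b}$. Also $\det\tau_a=1$, because $\tau_a-\mathrm{id}$ lowers the degree in $t$. For $E\subset V_N$, set
\[
E^{[j]}=\big\{\tau_a(F+R):\ F\in E,\ R\in K,\ a\in L^j\big\}\subset V_{N+j}.
\]
The restriction of $\tau_a(F+R)$ to the linear subspace $\{t=a(x)\}\cong\PP^N(\C)$ is $F$. Hence
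\begin{equation}\label{eq:monotone}
\cB_N^{[j]}\subset\cB_{N+j},\qquad\cC_N^{[j]}\subset\cC_{N+j}.
\end{equation}

\section{Proof of the Main Theorem}\label{sec:proof}

Throughout this section $N\geq1$, $V=V_N$ and $M=\dim_\C V$. We first note how small a set must be for almost every pencil through a given point to miss it.

\begin{lem}\label{lem:pencil}
Let $E\subset V$ satisfy $\cH^{2M-2}(E)=0$, and let $h\in V$. Then for almost every $s\in V$, one has $\epsilon s+h\notin E$ for all $\epsilon\in\C^*$.
\end{lem}

\begin{proof}
Cover $E$ by balls of radii $r_k\leq 1$ with $\sum r_k^{2M-2}$ arbitrarily small. A bounded subset of $\C$ is covered by $O(r_k^{-2})$ discs of radius $r_k$. It follows that $\cH^{2M}(E\times\C^*)=0$. The exceptional forms $s$ make up the image of $E\times\C^*$ under the locally Lipschitz map $(F,\epsilon)\mapsto(F-h)/\epsilon$, so they form a null set.
\end{proof}

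Our task is therefore to show that $\cH^{2M-2}(\cB_N)=0$. We treat the smooth hypersurfaces first.

\begin{namedthm*}{Transfer Theorem}
Let $E\subset V\setminus\cD$ be a nonempty invariant Borel set, and let $j\geq1$.
\begin{itemize}
\item[(a)] If $\codim E<4j$, then $E^{[j]}$ contains a compact set of positive Lebesgue measure.
\item[(b)] If $\codim E\geq4j$, then $\codim E^{[j]}\leq\codim E-4j$.
\end{itemize}
\end{namedthm*}

Let $V'$ be the space of forms of degree $q-1$ in $x$. To a frequency $\lambda\in V^*$ we attach the linear map
\[
T_\lambda\colon L\longrightarrow(V')^*,\qquad(T_\lambda\ell)(Q)=\lambda(\ell Q).
\]
Let $\sigma_1(\lambda)\geq\sigma_2(\lambda)$ be its two largest singular values. They are continuous and positively homogeneous of degree one in $\lambda$. The frequencies at which $\sigma_2(\lambda)$ is small compared with $|\lambda|$ will be controlled by averaging over $\GL_{N+1}(\C)$. The others will be controlled by moving the linear section.

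\medskip
\textit{Averaging over the linear group.} This is the step that uses smoothness of the hypersurfaces.

\begin{lem}\label{lem:average}
Let $E$ be as in the Transfer Theorem, and let $\gamma>\codim E$. There exist a probability measure $\mu$, supported on a compact subset of $E$, and a constant $c>0$ such that
\begin{equation}\label{eq:mu}
\int_{V^*}|\widehat\mu(\lambda)|^2(1+|\lambda|)^{-\gamma}\,d\lambda<\infty
\qquad\text{and}\qquad
\int_{\Gamma}|\widehat\mu(\lambda)|^2\,d\lambda<\infty,
\end{equation}
where $\Gamma=\{\lambda\in V^*:\sigma_2(\lambda)\leq c|\lambda|\}$.
\end{lem}

\begin{proof}
The set $E$ contains a punctured complex line, so $\dim_{\mathrm H}E>0$. Choose $\alpha>0$ with $2M-\gamma<\alpha<\dim_{\mathrm H}E$, and let $\mu_0$ be a measure given by Theorem~\ref{thm:frostman}(a). Let $\varphi$ be a smooth probability density with compact support in $\GL_{N+1}(\C)$, viewed as an open set in the space of matrices. Define $\mu$ as the image of $d\mu_0(F)\,\varphi(g)\,dg$ under $(F,g)\mapsto F\circ g$.

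Since $E$ is invariant, the support of $\mu$ is a compact subset of $E$. The maps $F\mapsto F\circ g$ with $g\in\supp\varphi$ are uniformly bi-Lipschitz, so $\mu$ still satisfies \eqref{eq:growth}. The first integral in \eqref{eq:mu} is thus finite by Theorem~\ref{thm:frostman}(b).

For the second integral, write $\lambda=r\omega$ with $r>0$ and $|\omega|=1$. Then
\begin{equation}\label{eq:osc}
\widehat\mu(r\omega)=\int\bigg(\int e^{-\sqrt{-1}\,r\,\psi_{\omega,F}(g)}\varphi(g)\,dg\bigg)d\mu_0(F),
\qquad\psi_{\omega,F}(g)=\re\omega(F\circ g).
\end{equation}
We claim that $\psi_{\omega,F}$ has no critical point on $\GL_{N+1}(\C)$ when $\sigma_2(\omega)=0$ and $F\notin\cD$.

Indeed, $T_\omega$ then has rank at most one. Its kernel contains a hyperplane of $L$, that is, all linear forms vanishing at some $p\in\C^{N+1}\setminus\{0\}$. These linear forms generate the homogeneous ideal of the point $[p]$. So $\omega$ kills every form of degree $q$ vanishing at $p$, and $\omega(P)=zP(p)$ for some $z\in\C^*$ and all $P\in V$. Hence $\psi_{\omega,F}$ is the real part of the holomorphic function $g\mapsto zF(gp)$. The differential of this function sends a matrix $u$ to $z\,dF_{gp}(up)$. It is nonzero, because $dF_{gp}\neq0$ and $up$ ranges over all of $\C^{N+1}$. This proves the claim.

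The unit vectors $\omega$ such that $\nabla\psi_{\omega,F}(g)=0$ for some $(F,g)\in\supp\mu_0\times\supp\varphi$ form a compact set. By the claim, $\sigma_2$ is positive on this set, so for small $c>0$ it is disjoint from $\Gamma$. By compactness again, $|\nabla\psi_{\omega,F}(g)|$ has a positive lower bound for unit $\omega\in\Gamma$, $F\in\supp\mu_0$ and $g\in\supp\varphi$. On the same set, the derivatives of $\psi_{\omega,F}$ of each order are bounded. Repeated integration by parts in the inner integral of \eqref{eq:osc} now gives
\[
|\widehat\mu(\lambda)|\leq C_k(1+|\lambda|)^{-k}\qquad(\lambda\in\Gamma)
\]
for every $k$. The second integral in \eqref{eq:mu} is therefore finite.
\end{proof}

\textit{Moving the linear section.} We use the notation of Section~\ref{sec:shadow}. Fix a probability measure $\kappa$ on $K$ with smooth compactly supported density, so that $\widehat\kappa$ is a Schwartz function. We write $\eta\in V_{N+j}^*$ as $\eta=(\lambda,\theta)$, where $\lambda=\eta|_V$ and $\theta=\eta|_K$. Set
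\[
J(\eta)=\int_{b\in L^j,\ |b|\leq2}\big|\widehat\kappa\big((\eta\circ\tau_b)|_K\big)\big|\,db.
\]

\begin{lem}\label{lem:shear}
There is a constant $C$ such that for all $\eta=(\lambda,\theta)$,
\[
J(\eta)\leq C\big(1+\sigma_2(\lambda)\big)^{-4j}.
\]
\end{lem}

\begin{proof}
Since $|\widehat\kappa|\leq1$, the function $J$ is bounded, and we may assume $\sigma_2(\lambda)\geq1$. Define $\theta_i\in(V')^*$ by $\theta_i(Q)=\theta(t_iQ)$. For $Q\in V'$, the form $t_iQ$ belongs to $K$, and $\tau_b(t_iQ)=t_iQ-b_iQ$. Therefore
\[
(\eta\circ\tau_b)(t_iQ)=(\theta_i-T_\lambda b_i)(Q).
\]
It follows that $|\theta_i-T_\lambda b_i|\leq C\,\big|(\eta\circ\tau_b)|_K\big|$ for $1\leq i\leq j$. Using $|\widehat\kappa(\zeta)|\leq C(1+|\zeta|)^{-5j}$, we obtain
\[
J(\eta)\leq C\prod_{i=1}^j\int_{b_i\in L,\ |b_i|\leq2}\big(1+|\theta_i-T_\lambda b_i|\big)^{-5}\,db_i.
\]
By the singular value decomposition, there are orthonormal coordinates $(w_1,\dots,w_{N+1})$ on $L$, and orthonormal coordinates on $(V')^*$, in which the first two components of $T_\lambda$ are $\sigma_1w_1$ and $\sigma_2w_2$. In each factor we keep only these two components and integrate the remaining variables over a bounded set. After a translation, the factor is at most
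\[
C\int_{\C^2}\big(1+|(\sigma_1w_1,\sigma_2w_2)|\big)^{-5}\,dw=C'(\sigma_1\sigma_2)^{-2}\leq C'\sigma_2^{-4}.
\]
The constants do not depend on $\eta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the Transfer Theorem]
Let $\beta\geq0$ be any number such that $\gamma=\beta+4j>\codim E$. Take $\mu$ and $\Gamma$ from Lemma~\ref{lem:average}. Let $A$ be the closed unit ball of $L^j$, with normalized Lebesgue measure $da$. Let $\nu$ be the image of $\mu\otimes\kappa\otimes da$ under
\[
(F,R,a)\longmapsto\tau_a(F+R).
\]
This is a probability measure whose support is a compact subset of $E^{[j]}$. We will show that
\begin{equation}\label{eq:goal}
I=\int_{V_{N+j}^*}|\widehat\nu(\xi)|^2(1+|\xi|)^{-\beta}\,d\xi<\infty.
\end{equation}

By the definition of $\nu$,
\[
\widehat\nu(\xi)=\int_A\widehat\mu\big((\xi\circ\tau_a)|_V\big)\,\widehat\kappa\big((\xi\circ\tau_a)|_K\big)\,da.
\]
The Cauchy--Schwarz inequality gives
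\[
|\widehat\nu(\xi)|^2\leq
\int_A\big|\widehat\mu\big((\xi\circ\tau_a)|_V\big)\big|^2\,\big|\widehat\kappa\big((\xi\circ\tau_a)|_K\big)\big|\,da
\cdot\int_A\big|\widehat\kappa\big((\xi\circ\tau_{a'})|_K\big)\big|\,da'.
\]
For every $a\in A$, the last integral is at most $C\,J(\xi\circ\tau_a)$, because $\tau_{a'}=\tau_a\tau_{a'-a}$ and $|a'-a|\leq2$.

We insert this bound into $I$ and exchange the order of integration. For fixed $a$, we substitute $\eta=(\lambda,\theta)=\xi\circ\tau_a$. This change of variables has Jacobian $1$, and $|\lambda|\leq C|\xi|$ uniformly in $a\in A$. Hence
\[
I\leq C\iint|\widehat\mu(\lambda)|^2\,|\widehat\kappa(\theta)|\,J(\lambda,\theta)\,(1+|\lambda|)^{-\beta}\,d\lambda\,d\theta.
\]
Now apply Lemma~\ref{lem:shear} and integrate in $\theta$. Since $\sigma_2(\lambda)>c|\lambda|$ outside $\Gamma$, we get
\[
I\leq C\int_\Gamma|\widehat\mu(\lambda)|^2\,d\lambda
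+C\int_{V^*\setminus\Gamma}|\widehat\mu(\lambda)|^2(1+|\lambda|)^{-\beta-4j}\,d\lambda.
\]
Both terms are finite by \eqref{eq:mu}. This proves \eqref{eq:goal}.

We conclude by Theorem~\ref{thm:frostman}(c). In case (a) we take $\beta=0$. In case (b) we let $\beta$ decrease to $\codim E-4j$.
\end{proof}

\textit{Singular members of the pencil.} A pencil will in general meet the discriminant at nonzero values of $\epsilon$, so this part of $V$ needs a separate argument.

\begin{lem}\label{lem:singular}
Let $E\subset V$ be a Borel set such that $E^{[1]}$ is a Lebesgue null set. Then $\cH^{2M-2}(E\cap\cD)=0$.
\end{lem}

\begin{proof}
The singular locus of $\cD$ has real dimension at most $2M-4$. So it suffices to show that $E\cap Z$ is a null set of $Z$, for each of the finitely many connected components $Z$ of the regular locus of $\cD$. Take $j=1$ and consider the holomorphic map
\[
\Phi\colon Z\times K\times L\longrightarrow V_{N+1},\qquad\Phi(F,R,a)=\tau_a(F+R).
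\]
Fix $F\in Z$. The products $\ell Q$ with $\ell\in L$ and $Q\in V'$ span $V$, so one of them lies outside the hyperplane $T_FZ$. Since
\[
\Phi(F,t_1Q,z\ell)=F+t_1Q-z\,\ell Q\qquad(z\in\C),
\]
the image of $d\Phi$ at $(F,t_1Q,0)$ contains $T_FZ$, $K$ and $\ell Q$. Thus $\Phi$ is a submersion at this point.

The source of $\Phi$ is connected, so $\Phi$ is a submersion outside a proper analytic subset. Consequently, preimages of null sets are null. In particular $(E\cap Z)\times K\times L\subset\Phi^{-1}(E^{[1]})$ is null, and so is $E\cap Z$ by Fubini's theorem.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Put $N=n+1$, and suppose first that $\cB_{N+1}$ is a null set. Then $\cB_N^{[1]}$ is null by \eqref{eq:monotone}. Part (a) of the Transfer Theorem shows that $\cB_N\setminus\cD$ is empty or has Hausdorff dimension at most $2M-4$. Together with Lemma~\ref{lem:singular}, this gives
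\[
\cH^{2M-2}(\cB_N)=0.
\]
By Lemma~\ref{lem:pencil}, for almost every $s$, no $\Sigma_\epsilon$ with $\epsilon\neq0$ contains an entire curve. This proves the implication \eqref{eq:implication}. The same argument applies to $\cC_N$ and shows that (ii) holds whenever $\cC_{N+1}$ is null.

It remains to check that these two sets are null. Let $m=\max\{n+2,13\}$. Then $q\geq\max\{2n+2,24\}=2m-2$, so $\cB_m$ is null by Theorem~\ref{thm:ae}(a). If $m>n+2$, write $V_m=V_{n+2}\oplus K$ as in Section~\ref{sec:shadow}. We have $\cB_{n+2}+K\subset\cB_m$, so $\cB_{n+2}$ is null by Fubini's theorem. This proves (i).

Assume in addition that $q\geq2n+5$, and now let $m=\max\{n+2,7\}$, so that $q\geq2m+1$. Write again $V_m=V_{n+2}\oplus K$, with $K=0$ if $m=n+2$. For $F\in\cC_{n+2}\setminus\cB_{n+2}$ and $R\in K$, the complement of $\{F+R=0\}$ contains an entire curve. By Theorem~\ref{thm:ae}(b) and Fubini's theorem, $\cC_{n+2}\setminus\cB_{n+2}$ is null. Hence $\cC_{n+2}$ is null, which proves (ii).
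\end{proof}

\textit{Hypersurfaces containing a line.} We recall the classical count. Let $N\geq3$ and $q\geq2N-2$, and let $\Lambda\subset\cB_N$ be the algebraic set of forms vanishing on some line. The pairs consisting of a line and a form vanishing on it make up a vector bundle over the Grassmannian, whose total space has complex dimension $M-(q-2N+3)$.

Consider the line $\{x_2=\dots=x_N=0\}$ and a form $F=\sum_{i=2}^Nx_iF_i(x_0,x_1)$. The first order deformations of this line inside $\{F=0\}$ are the relations $\sum\ell_iF_i=0$ with $\ell_i$ linear in $x_0,x_1$. For $F_i=x_0^{2i-4}x_1^{q+3-2i}$ there is no nontrivial relation. So the projection of the bundle onto $\Lambda$ is generically finite, and $\Lambda$ is irreducible of complex codimension $q-2N+3$.

A general hypersurface containing a given line is smooth. Away from the line this is Bertini's theorem. Along the line it holds because $N-1\geq2$ general binary forms have no common zero. Therefore
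\begin{equation}\label{eq:lines}
\codim(\Lambda\setminus\cD)=2(q-2N+3).
\end{equation}

\begin{proof}[Proof of the Corollary]
We have $c_{N,q}=\codim E$ for $E=\cB_N\setminus\cD$. The upper bound follows from \eqref{eq:lines}.

For the lower bound, let $m=\lfloor q/2\rfloor+1$ and $j=m-N$. Then $m\geq13$, $j\geq1$ and $q\geq2m-2$. By \eqref{eq:monotone} and Theorem~\ref{thm:ae}(a), the set $E^{[j]}$ is null. Part (a) of the Transfer Theorem gives $\codim E\geq4j$, as required.

Finally, let $q\geq2m_0$. If $N\geq m_0$, equality follows from Theorem~\ref{thm:codim}. Otherwise take $j=m_0-N$. By \eqref{eq:monotone} and Theorem~\ref{thm:codim}, we have $\codim E^{[j]}\geq2(q-2m_0+3)>0$. This excludes case (a) of the Transfer Theorem, and case (b) yields
\[
\codim E\geq2(q-2m_0+3)+4(m_0-N)=2(q-2N+3).\qedhere
\]
\end{proof}

Lines also show the limits of these results. Comparing \eqref{eq:lines} with the same count in dimension $N+j$, one sees that the constant $4j$ in the Transfer Theorem cannot be increased. Next, let $N=n+1\geq3$. If $q\leq2n-1$, every hypersurface of degree $q$ contains a line. If $q=2n$, then $\Lambda$ is the zero set of a nonconstant homogeneous polynomial on $V$. For $h,s\notin\Lambda$, there is then some $\epsilon\neq0$ with $\epsilon s+h\in\Lambda$. So part (i) of the Main Theorem cannot hold for all $h$ when $q\leq2n$.

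\begin{thebibliography}{99}

\bibitem{BK24} G.~B\'erczi and F.~Kirwan, \emph{Non-reductive geometric invariant theory and hyperbolicity}, Invent. Math. \textbf{235} (2024).

\bibitem{Bro78} R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978).

\bibitem{Bro17} D.~Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017).

\bibitem{CR22} I.~Coskun and E.~Riedl, \emph{Clustered families and applications to Lang-type conjectures}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem{Gre77} M.~Green, \emph{The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $\PP_n$, and related results}, Proc. Amer. Math. Soc. \textbf{66} (1977).

\bibitem{GHX} B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem{GHXc} B.~Guo, L.~Hou and S.-Y.~Xie, companion paper to \cite{GHX}, cited there as reference [48] and summarized in \S1.7.

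\bibitem{GHXs} B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.

\bibitem{Huy15} D.~T.~Huynh, \emph{Examples of hyperbolic hypersurfaces of low degree in projective spaces}, arXiv:1507.03542.

\bibitem{Huy16} D.~T.~Huynh, \emph{Construction of hyperbolic hypersurfaces of low degree in $\PP^n(\C)$}, arXiv:1601.06653.

\bibitem{Kob70} S.~Kobayashi, \emph{Hyperbolic manifolds and holomorphic mappings}, Marcel Dekker, 1970.

\bibitem{Kob98} S.~Kobayashi, \emph{Hyperbolic complex spaces}, Grundlehren Math. Wiss. \textbf{318}, Springer, 1998.

\bibitem{MN96} K.~Masuda and J.~Noguchi, \emph{A construction of hyperbolic hypersurface of $\PP^n(\C)$}, Math. Ann. \textbf{304} (1996).

\bibitem{Mat15} P.~Mattila, \emph{Fourier analysis and Hausdorff dimension}, Cambridge University Press, 2015.

\bibitem{Obe06} D.~M.~Oberlin, \emph{Restricted Radon transforms and unions of hyperplanes}, Rev. Mat. Iberoam. \textbf{22} (2006).

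\bibitem{RY} E.~Riedl and D.~Yang, \emph{Applications of a Grassmannian technique in hypersurfaces}, arXiv:1806.02364.

\bibitem{SZ02} B.~Shiffman and M.~Zaidenberg, \emph{Hyperbolic hypersurfaces in $\PP^n$ of Fermat--Waring type}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem{Siu15} Y.-T.~Siu, \emph{Hyperbolicity of generic high-degree hypersurfaces in complex projective space}, Invent. Math. \textbf{202} (2015).

\bibitem{SY97} Y.-T.~Siu and S.-K.~Yeung, \emph{Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees}, Amer. J. Math. \textbf{119} (1997).

\bibitem{Zai07} M.~Zaidenberg, \emph{Hyperbolicity of general deformations}, arXiv:0709.2883.

\end{thebibliography}

\end{document}
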